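\documentclass[10pt]{amsart}

\usepackage[left=1.3in, right=1.3in, top=1.5in, bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pv}{\operatorname{pv}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[H\"older Estimates on Patches via Double Layers]{Quantitative H\"older Estimates on Patches\\ via Double Layer Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gancedo and Garc\'ia-Ju\'arez that singular integrals with odd polynomial kernel on the boundary of a $C^{1+\sigma}$ domain are $\dot C^\sigma$ on each side, with a bound linear in the $\dot C^{1+\sigma}$ seminorm of the domain. An algebraic identity writes the operator as a finite sum of double layer potentials. Each of these is controlled by Gauss's formula and one average over a ball. The argument treats all dimensions, all degrees and all pairs of points at once. The estimate for even singular integrals of characteristic functions follows.
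\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}

Let $D\subset\R^n$, $n\geq2$, be a bounded domain of class $C^{1+\sigma}$, $0<\sigma<1$, and let $1_D$ be its characteristic function. This paper concerns the regularity of
\begin{equation}\label{T}
T(1_D)(x)=\pv\int_D K(x-y)\,dy,
\end{equation}
where $K$ is an even Calder\'on-Zygmund kernel. The boundedness of this function is a key step in the global regularity of vortex patches \cite{Chemin,BC}. Although it jumps across $\partial D$, it is H\"older continuous on either side \cite{Depauw,MOV}. Integration by parts turns \eqref{T} into a sum of boundary integrals
\begin{equation}\label{S}
S(f)(x)=\pv\int_{\partial D}k(x-y)f(y)\,dS(y),\qquad x\in\R^n,
\end{equation}
with $k$ odd and homogeneous of degree $1-n$. The H\"older theory of these operators goes back to Miranda \cite{Miranda}; see also \cite[Theorem 4.17]{DLM}.

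For free boundary problems one needs to know how the constants depend on the domain. Gancedo and Garc\'ia-Ju\'arez \cite{GG} considered kernels $k$ given by a polynomial divided by a power of $|x|$. They bounded the H\"older seminorm of $S(f)$ on each side of $\partial D$ by
\begin{equation}\label{GGbound}
C(1+|\partial D|)\,P(\|D\|_*+\|D\|_{\Lip})\big(\|f\|_{C^\sigma}+\|f\|_{L^\infty}\|D\|_{\dot C^{1+\sigma}}\big),
\end{equation}
where $P$ is a polynomial and $\|D\|_*$ is an arc-chord constant. The point is that the highest norm of the domain appears linearly. They attribute a similar bound for \eqref{T} to Depauw \cite{Depauw}. Applications to viscous two-fluid flows are found in \cite{GG2,Zodji}. The proof in \cite{GG} is written for one cubic kernel in $\R^3$. It works in coordinates, with separate splittings according to the position of the two points and the direction of their difference.

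Two other methods give H\"older continuity up to the boundary. One compares $D$ with a tangent half-space to bound the gradient in terms of the distance to $\partial D$, and then integrates along paths that stay on one side; see \cite{Vasin} and the references there. The other, which is the closest to ours, is due to Mitrea, Mitrea and Verdera \cite{MMV} and was recently extended to general moduli of continuity in \cite{MMMM}. It is an induction on the degree of the kernel, carried out with Clifford analysis in the manner of Semmes \cite{Semmes}. The statements in these papers do not give the linear dependence in \eqref{GGbound}.

Here we prove \eqref{GGbound} in two steps, using only calculus. The first is a pointwise identity: for every unit vector $\omega$,
\begin{equation}\label{identity}
k(z)=\sum_{a}p_a(\omega)\,W_a(z)\cdot\omega,
\end{equation}
where the sum is finite, the $p_a$ are polynomials and the $W_a$ are divergence-free fields. Taking for $\omega$ the normal $\nu(y)$, we see that $S(f)$ is a sum of double layer potentials with densities $p_a(\nu)f$. The second step is a H\"older bound for double layers whose constant involves only the growth of the surface area. The linear dependence on the regularity of $D$ is then the product rule for $p_a(\nu)f$.

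Several ingredients are borrowed. Double layers built on divergence-free kernels are the \emph{generalized double layers} of \cite[Chapter 5]{GHA}. Their H\"older continuity is proved in \cite[Theorem 1.3]{MMMM}, where the interior estimate is obtained for uniform domains. Lowering the degree of the kernel at the price of factors of $\nu$ is the idea of \cite{MMV}, and \eqref{identity} is a scalar substitute for the Clifford algebra used there. Subtracting the value of the density is the classical device of Plemelj and Privalov, and measuring H\"older continuity by averages is due to Campanato \cite{Campanato} and Meyers \cite{Meyers}. What we add is the identity \eqref{identity}, and the use of averages over balls that are allowed to cross $\partial D$. The latter removes the need for paths, for nearest boundary points, and for any distinction between points on, near or far from the boundary. None of the results cited above is used in the proof.

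Section \ref{main_result} fixes the notation, reduces \eqref{T} to \eqref{S} and states Theorems \ref{MainTheorem} and \ref{patch}. Section \ref{proof} proves Theorem \ref{MainTheorem}: the identity is in Subsection \ref{reduction}, the double layer bound in Subsection \ref{double}, and the passage to the norms of \cite{GG} in Subsection \ref{charts}.

\section{Main Result}\label{main_result}

Throughout, $\nu$ is the inner unit normal to $\partial D$, and $B(x,r)$ is an open ball. Functions are real valued. For any set $E\subset\R^n$ we write
$$
\|u\|_{\dot C^\sigma(E)}=\sup_{x,x'\in E,\ x\neq x'}\frac{|u(x)-u(x')|}{|x-x'|^\sigma},\qquad \|u\|_{C^\sigma}=\|u\|_{L^\infty}+\|u\|_{\dot C^\sigma}.
$$
By $\|u\|_{\dot C^\sigma(\overline D)\cup\dot C^\sigma(\R^n\smallsetminus D)}$ we mean the sum of the seminorms of $u$ on $D$ and on $\R^n\smallsetminus\overline D$. When it is finite, the two restrictions extend to $\overline D$ and to $\R^n\smallsetminus D$ with the same seminorms. Principal values are defined by removing the ball $|x-y|\leq\varepsilon$.

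In \eqref{S} we take
\begin{equation}\label{k}
k(z)=\frac{Q(z)}{|z|^{n-1+m}},\qquad Q\text{ a homogeneous polynomial of odd degree }m.
\end{equation}
We do not require $Q$ to be harmonic. In \eqref{T} we take the Riesz kernels of even order,
\begin{equation}\label{K}
K(z)=\frac{H(z)}{|z|^{n+2l}},\qquad H\text{ a homogeneous harmonic polynomial of degree }2l\geq2.
\end{equation}
Since $\Delta H=0$ and $z\cdot\nabla H=2lH$, we have $K=\dv\Phi$ away from the origin, with
$$
\Phi(z)=-\frac{\nabla H(z)}{2l(n+2l-2)|z|^{n+2l-2}}.
$$
The flux of $\Phi$ through a sphere centered at the origin is a multiple of the mean of $H$ on that sphere, which is zero. The divergence theorem therefore gives
\begin{equation}\label{TS}
T(1_D)(x)=\sum_{j=1}^n\int_{\partial D}\Phi_j(x-y)\nu_j(y)\,dS(y),\qquad x\notin\partial D,
\end{equation}
and each $\Phi_j$ has the form \eqref{k} with $m=2l-1$.

We measure the domain as in \cite{GG}. The boundary is covered by finitely many charts $Z:V\to\partial D$, with $V\subset\R^{n-1}$ open, oriented so that the cross product $N=\partial_1Z\wedge\dots\wedge\partial_{n-1}Z$ points into $D$. The numbers $\|D\|_*$, $\|D\|_{\Lip}$ and $\|D\|_{\dot C^{1+\sigma}}$ are the least constants such that, in every chart and for all $\alpha,\beta\in V$,
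\begin{equation}\label{norms}
\begin{gathered}
\|D\|_*^{-1}|\alpha-\beta|\leq|Z(\alpha)-Z(\beta)|\leq\|D\|_{\Lip}|\alpha-\beta|,\\
|\nabla Z(\alpha)-\nabla Z(\beta)|\leq\|D\|_{\dot C^{1+\sigma}}|\alpha-\beta|^\sigma.
\end{gathered}
\end{equation}
As in \cite[Subsection 3.1]{GG}, the atlas comes with a radius $\eta>0$ such that, for each $x\in\partial D$, the set $\partial D\cap B(x,\eta)$ lies in a single chart. Finally, $|\cdot|$ denotes area for subsets of $\partial D$, and
$$
\Lambda=\sup_{x\in\R^n,\ r>0}\frac{|\partial D\cap B(x,r)|}{r^{n-1}}.
$$
Letting $r\to0$ at a boundary point shows that $\Lambda$ is at least the volume of the unit ball of $\R^{n-1}$. The letter $C$ stands for constants that depend only on $n$ and on the kernel.

\begin{thm}\label{MainTheorem}
Let $D\subset\R^n$ be a bounded $C^{1+\sigma}$ domain, $0<\sigma<1$, let $k$ be as in \eqref{k}, and let $f\in C^\sigma(\partial D)$. Then $S(f)(x)$ exists for every $x\in\R^n$, and
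\begin{equation}\label{intrinsic}
\|S(f)\|_{\dot C^\sigma(\overline D)\cup\dot C^\sigma(\R^n\smallsetminus D)}+\|S(f)\|_{\dot C^\sigma(\partial D)}
\leq\frac{C\Lambda}{\sigma(1-\sigma)}\big(\|f\|_{\dot C^\sigma}+\|f\|_{L^\infty}\|\nu\|_{\dot C^\sigma}\big).
\end{equation}
In terms of the charts, the left-hand side is at most
\begin{equation}\label{chartbound}
\frac{1+|\partial D|}{\sigma(1-\sigma)}\,P(\|D\|_*+\|D\|_{\Lip})\big(\|f\|_{C^\sigma}+\|f\|_{L^\infty}\|D\|_{\dot C^{1+\sigma}}\big),
\end{equation}
where $P(t)=C(1+\eta^{-1}+t)^{4n-4}$.
\end{thm}

The bound \eqref{chartbound} is the main theorem of \cite{GG}, with the polynomial made explicit. Apply \eqref{intrinsic} to each term of \eqref{TS}, and use the bounds \eqref{geometry} below for $\Lambda$ and $\nu$. This gives the second theorem of that paper.

\begin{thm}\label{patch}
For $D$ as above and $K$ as in \eqref{K},
\begin{align*}
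\|T(1_D)\|_{\dot C^\sigma(\overline D)\cup\dot C^\sigma(\R^n\smallsetminus D)}
&\leq\frac{C\Lambda}{\sigma(1-\sigma)}\|\nu\|_{\dot C^\sigma}\\
&\leq\frac{1+|\partial D|}{\sigma(1-\sigma)}\,P(\|D\|_*+\|D\|_{\Lip})\big(1+\|D\|_{\dot C^{1+\sigma}}\big),
\end{align*}
with $P$ of the same form as in Theorem \ref{MainTheorem}.
\end{thm}

\begin{remark}
In \cite{GG} the negative powers of $\eta$ are absorbed into the constants. Some dependence on $\eta$ is unavoidable, because \eqref{norms} only compares points of the same chart. Take $D=\{1-\varepsilon<|x|<1\}$, $0<\varepsilon<1/2$, with the charts obtained by rescaling a fixed atlas of the sphere. Then $|\partial D|$ and the three constants in \eqref{norms} are bounded uniformly in $\varepsilon$. For $k(z)=z_1/|z|^n$, Newton's theorem gives $S(1)=0$ on $|x|<1-\varepsilon$ and $S(1)=|\partial D|\,x_1/|x|^n$ on $|x|>1$. Hence the seminorm of $S(1)$ on $\R^n\smallsetminus D$ is at least $|\partial D|\varepsilon^{-\sigma}$.

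If instead $\|D\|_*$ is the global arc-chord constant of a parametrization by a fixed compact manifold with a fixed atlas, as is usual for closed curves, then one can take $\eta^{-1}$ to be a fixed multiple of $\|D\|_*$. In that case $\eta$ disappears from \eqref{chartbound}.
\end{remark}

\section{Proof of Theorem \ref{MainTheorem}}\label{proof}

Call a smooth field $W:\R^n\smallsetminus\{0\}\to\R^n$ \emph{admissible} if it is odd, homogeneous of degree $1-n$ and divergence free. Its double layer potential is
$$
L_W(g)(x)=\pv\int_{\partial D}W(x-y)\cdot\nu(y)\,g(y)\,dS(y),\qquad x\in\R^n.
$$

\subsection{Reduction to double layers.}\label{reduction}
This step does not involve the domain.

\begin{lemma}\label{algebra}
For each kernel \eqref{k} there are finitely many admissible fields $W_a$ and polynomials $p_a$ such that \eqref{identity} holds for all $z\neq0$ and $|\omega|=1$.
\end{lemma}

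\begin{proof}
Let $\mathcal A$ be the set of functions of $(z,\omega)$, $z\neq0$, $|\omega|=1$, that have the form of the right-hand side of \eqref{identity}. It is a vector space, closed under multiplication by polynomials in $\omega$. We show that $k\in\mathcal A$ by induction on $m$. By linearity we may assume that $Q(z)=z_iq(z)$, with $q$ homogeneous of even degree $m-1$.

Put $s=n+m-3$. Let $\psi(r)=-r^{-s}/s$ if $s>0$, and $\psi(r)=\log r$ if $s=0$, which happens only for $n=2$, $m=1$. The function $\phi(z)=q(z)\psi(|z|)$ satisfies
$$
\nabla\phi=R+G,\qquad R(z)=\frac{q(z)\,z}{|z|^{n-1+m}},\qquad G(z)=\psi(|z|)\nabla q(z),
$$
and $k=R_i$. If $m=1$, then $G=0$. If $m\geq3$, the components of $G$ are kernels \eqref{k} with $m-2$ in place of $m$. In both cases they belong to $\mathcal A$, and $\nabla\phi$ is odd and homogeneous of degree $1-n$.

The field $R$ is admissible, because $\dv(hz)=nh+z\cdot\nabla h=0$ for any $h$ homogeneous of degree $-n$. If $e_1,\dots,e_n$ is the standard basis, the fields $X_j=(\partial_i\phi)e_j-(\partial_j\phi)e_i$ are also admissible, because mixed derivatives commute. For $|\omega|=1$,
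$$
\sum_{j=1}^n\omega_j\,X_j\cdot\omega=\partial_i\phi-\omega_i\,\nabla\phi\cdot\omega
=k+G_i-\omega_i\,R\cdot\omega-\omega_i\sum_{j=1}^n\omega_jG_j.
$$
Every term other than $k$ belongs to $\mathcal A$, so $k$ does too.
\end{proof}

\subsection{Regularity of double layers.}\label{double}
In this subsection $C$ depends only on $n$ and $W$.

\begin{lemma}\label{layer}
Let $W$ be admissible and $g\in C^\sigma(\partial D)$. Then $L_W(g)(x)$ exists for every $x\in\R^n$. If $E$ is any of the sets $D$, $\partial D$, $\R^n\smallsetminus\overline D$, then
$$
\|L_W(g)\|_{\dot C^\sigma(E)}\leq\frac{C\Lambda}{\sigma(1-\sigma)}\|g\|_{\dot C^\sigma(\partial D)}.
$$
\end{lemma}

\begin{proof}
Let $\chi$ equal $1$ on $D$, $1/2$ on $\partial D$ and $0$ elsewhere. We start from Gauss's formula
\begin{equation}\label{gauss}
L_W(1)=c\chi,\qquad c=\int_{|\theta|=1}W(\theta)\cdot\theta\,dS(\theta).
\end{equation}
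To check it, apply the divergence theorem to $y\mapsto W(x-y)$ on $D\smallsetminus\overline{B(x,\varepsilon)}$, for small $\varepsilon$. By oddness and homogeneity,
$$
\int_{\partial D\smallsetminus B(x,\varepsilon)}W(x-y)\cdot\nu(y)\,dS(y)=\int_{\{|\theta|=1,\ x+\varepsilon\theta\in D\}}W(\theta)\cdot\theta\,dS(\theta).
$$
As $\varepsilon\to0$, the last region tends to the whole sphere, a hemisphere or the empty set, according as $\chi(x)=1$, $1/2$ or $0$. Since $W(\theta)\cdot\theta$ is even, \eqref{gauss} follows.

We also record that, for all $x\in\R^n$ and $r>0$,
\begin{equation}\label{dyadic}
\int_{\partial D}\min\Big\{1,\frac r{|x-y|}\Big\}\frac{dS(y)}{|x-y|^{n-1-\sigma}}
\leq C\Lambda\sum_{j\in\mathbb Z}\min\{1,2^{-j}\}(2^jr)^\sigma\leq\frac{C\Lambda\,r^\sigma}{\sigma(1-\sigma)},
\end{equation}
as one sees by summing over the shells $2^jr\leq|x-y|<2^{j+1}r$.

Let $A=\|g\|_{\dot C^\sigma(\partial D)}$. Extend $g$ to $\R^n$, with the same seminorm, by McShane's formula $x\mapsto\min_{y\in\partial D}(g(y)+A|x-y|^\sigma)$ \cite{McShane}. By \eqref{gauss},
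\begin{equation}\label{split}
L_W(g)=c\chi g+u,\qquad u(x)=\int_{\partial D}W(x-y)\cdot\nu(y)\,\big(g(y)-g(x)\big)\,dS(y).
\end{equation}
The integral converges absolutely for every $x$, by \eqref{dyadic} with $r$ large, so the principal value exists. As $\chi$ is constant on $E$ and $|c|\leq C\Lambda$, it is enough to bound the seminorm of $u$ on all of $\R^n$.

For $x\in\R^n$ and $z\notin\partial D$, formula \eqref{gauss} at the point $z$ gives
\begin{equation}\label{difference}
\begin{aligned}
u(x)-u(z)&=\int_{\partial D}\big(W(x-y)-W(z-y)\big)\cdot\nu(y)\,\big(g(y)-g(x)\big)\,dS(y)\\
&\quad+c\chi(z)\big(g(z)-g(x)\big).
\end{aligned}
\end{equation}
We average in $z$ over a ball $B$ of radius $r$ and volume $|B|$, with $x\in\overline B$. For every $y\neq x$,
\begin{equation}\label{average}
\frac1{|B|}\int_B|W(x-y)-W(z-y)|\,dz\leq\frac{C}{|x-y|^{n-1}}\min\Big\{1,\frac r{|x-y|}\Big\}.
\end{equation}
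Indeed, if $|x-y|\geq4r$, then $|x-z|\leq2r\leq|x-y|/2$ and the mean value theorem applies. If $|x-y|<4r$, then $B\subset B(y,6r)$, so the average of $|W(z-y)|\leq C|z-y|^{1-n}$ is at most $Cr^{1-n}\leq C|x-y|^{1-n}$, and $|W(x-y)|$ obeys the same bound.

Since $\partial D$ has zero volume and $|g(y)-g(x)|\leq A|x-y|^\sigma$, we deduce from \eqref{difference}, \eqref{average} and \eqref{dyadic} that
$$
\frac1{|B|}\int_B|u(x)-u(z)|\,dz\leq\frac{C\Lambda}{\sigma(1-\sigma)}Ar^\sigma\qquad\text{for every }x\in\overline B.
$$
Given $x\neq x'$, apply this to both points with $B=B(x,|x-x'|)$. The triangle inequality gives the required bound for $|u(x)-u(x')|$.
\end{proof}

Now put $z=x-y$ and $\omega=\nu(y)$ in Lemma \ref{algebra}. We obtain
$$
S(f)=\sum_aL_{W_a}\big(p_a(\nu)f\big).
$$
Each $p_a$ is bounded and Lipschitz on the unit sphere, so
$$
\|p_a(\nu)f\|_{\dot C^\sigma}\leq C\big(\|f\|_{\dot C^\sigma}+\|f\|_{L^\infty}\|\nu\|_{\dot C^\sigma}\big).
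$$
Lemma \ref{layer} then shows that $S(f)$ exists everywhere and satisfies \eqref{intrinsic}.

\subsection{Dependence on the charts.}\label{charts}
Let $M=1+\eta^{-1}+\|D\|_*+\|D\|_{\Lip}$. The bound \eqref{chartbound} follows from \eqref{intrinsic} and the inequalities
\begin{equation}\label{geometry}
\Lambda\leq CM^{2n-2}(1+|\partial D|),\qquad\|\nu\|_{\dot C^\sigma}\leq CM^{2n-2}\big(1+\|D\|_{\dot C^{1+\sigma}}\big),
\end{equation}
which we now verify. By \eqref{norms}, the singular values of $\nabla Z$ lie between $M^{-1}$ and $M$. Their product is the area element $|N|$, so $M^{1-n}\leq|N|\leq M^{n-1}$.

If $r\leq\eta/2$, the set $\partial D\cap B(x,r)$ lies in one chart, and its preimage has diameter at most $2Mr$. Its area is thus at most $CM^{2n-2}r^{n-1}$. If $r>\eta/2$, its area is at most $|\partial D|\leq(2Mr)^{n-1}|\partial D|$. This proves the first inequality.

For the second, let $y,y'\in\partial D$. If $|y-y'|\geq\eta$, then $|\nu(y)-\nu(y')|\leq2\leq2M|y-y'|^\sigma$. Otherwise $y=Z(\alpha)$ and $y'=Z(\beta)$ in a common chart, and $|\alpha-\beta|\leq M|y-y'|$. As $\nu=N/|N|$ and $N$ is multilinear in the $n-1$ columns of $\nabla Z$,
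$$
|\nu(y)-\nu(y')|\leq\frac{2|N(\alpha)-N(\beta)|}{|N(\alpha)|}
\leq CM^{2n-3}\|D\|_{\dot C^{1+\sigma}}|\alpha-\beta|^\sigma
\leq CM^{2n-2}\|D\|_{\dot C^{1+\sigma}}|y-y'|^\sigma.
$$
This proves \eqref{geometry} and completes the proof of Theorem \ref{MainTheorem}. \qed

\end{document}
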